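\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathscr H}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\uCom}{\mathsf{uCom}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\PreLie}{\mathsf{PreLie}}
\newcommand{\ash}{\text{\textup{\textexclamdown}}}
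\newcommand{\ad}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title{\textbf{A sharp Hochschild--Kostant--Rosenberg theorem\\ for operadic algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campos and Tamaroff obtained a Hochschild--Kostant--Rosenberg (HKR) theorem
for those morphisms $\PP\to\QQ$ of Koszul operads whose dual has the
Poincar\'e--Birkhoff--Witt (PBW) property, that is, for which
$\Tor^\PP(\kk,\QQ)$ is diagonal. We prove a stronger, functorial HKR theorem
without Koszulness, assuming only that each $\Tor^\PP_n(\kk,\QQ)$ has bounded
arity. For operads of finite type we show that this condition is also
necessary.

The theorem holds for $\Ass\to\Perm$, whose dual is not PBW, and fails for
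$\Lie\to\Ass$. For smooth unital commutative algebras we compute the
$\PP$-(co)homology, with arbitrary coefficients, in terms of Schur functors
of the module of K\"ahler differentials.
\end{abstract}

\section{Introduction}

By the theorem of Hochschild, Kostant and Rosenberg~\cite{HKR}, the Hochschild
homology of a smooth commutative algebra consists of its differential forms.
The statement involves two kinds of algebras, related by the map of operads
$\Ass\to\Com$. For any map $f\colon\PP\to\QQ$ one can likewise ask for the
cotangent homology $\HH^\PP_*(A,M)$ of a smooth $\QQ$-algebra $A$ regarded as a
$\PP$-algebra.

R.~Campos and P.~Tamaroff~\cite{CT} took up this question, following work of
J.~Griffin~\cite{Gr} on Hodge-type decompositions. Their main theorem
\cite[Theorem 3.22, Corollary 3.23]{CT} says that a map of Koszul operads has
the HKR property if $\QQ^!\to\PP^!$ has the PBW property of~\cite{DT}. This
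hypothesis means that $\Tor^\PP_n(\kk,\QQ)$ is concentrated in weight $n$ for
all $n$. They ask whether it is necessary, and for an example if it is not
\cite[Remark 3.24]{CT}.

The complex of forms in~\cite{CT} is built from a cofibrant resolution of $A$
and carries a perturbed differential. For that formulation all the hypotheses
can be removed: we show in Proposition~\ref{prop:CT} that such a complex
computes $\HH^\PP_*(A,M)$ for every $f$ and every $A$. The classical theorem
says more, since its forms live on $A$ itself, have no differential, and are
determined by one-forms. To recover these features we define spaces of forms
$\Omega^f_n(A,M)$ by generators and relations, together with a natural map
\[ \HKR\colon\Omega^f_n(A,M)\longrightarrow\HH^\PP_n(A,M), \]
which for $\Ass\to\Com$ is the antisymmetrisation map on $(n+1)$-forms. We
write $UA$ for the associative enveloping algebra of a $\QQ$-algebra $A$.

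\begin{definition*}
The map $f$ has the \emph{intrinsic HKR property} if the following hold.
\begin{itemize}
\item[(H1)] The map $\HKR$ is an isomorphism for all smooth $A$, all right
$UA$-modules $M$ and all $n$.
\item[(H2)] Let $A\to A'\to B$ be maps of $\QQ$-algebras, with $A$ and $A'$
smooth and $A\to B$ onto. If
$UB\otimes_{UA}\Omega^1_A\to UB\otimes_{UA'}\Omega^1_{A'}$ is an isomorphism,
then so is $\Omega^f_*(A,M)\to\Omega^f_*(A',M)$ for every right $UB$-module $M$.
\end{itemize}
\end{definition*}

In geometric terms, (H2) says that a map which identifies one-forms along a
closed subscheme identifies all forms there. Any functorial formula for forms
in terms of the pair $(UB\otimes_{UA}\Omega^1_A,M)$ would force it.

Our main result, Theorem~\ref{thm:main}, is the following. The operads of
\emph{finite type}, defined below, include all Koszul operads with finitely
many generators, each of arity at least two.

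\begin{theorem*}
A morphism $\PP\to\QQ$ of operads of finite type has the intrinsic HKR property
if and only if $\Tor^\PP_n(\kk,\QQ)$ is finite-dimensional for every $n$. More
generally, every morphism of finite order between arbitrary operads has the
intrinsic HKR property.
\end{theorem*}

For weight graded operads as in~\cite{CT}, \emph{finite order} means that each
$\Tor^\PP_n(\kk,\QQ)$ has bounded arity; the general definition needs no
grading and allows constants. We prove necessity only for operads of finite
type. On the Koszul dual side, the PBW property asks that
$\Tor_i^{\QQ^!}(\PP^!,\kk)$ vanish for all $i>0$, whereas the exact condition
is that, for each $n$, its part of weight $n+i$ vanish for $i\gg0$. There is a
parallel theorem for tangent cohomology (Theorem~\ref{thm:fixed}).

For commutative algebras the result takes the classical shape
(Theorem~\ref{thm:com} and Corollary~\ref{cor:com}).

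\begin{theorem*}
Let $\PP\to\Com$ have finite order, and put $\ZZ_n(V)=\HH_n^\PP(S(V),\kk)$. For
every smooth unital commutative algebra $A$ and every $A$-module $M$,
\[ \HH_n^\PP(A,M)\cong M\otimes_A\ZZ_n(\Omega^1_A),\qquad
   \HH^n_\PP(A,M)\cong\hom_A(\ZZ_n(\Omega^1_A),M). \]
\end{theorem*}

The sequence $\ZZ$ can be much smaller than $\Tor^\PP(\kk,\Com)$. For
permutative algebras it is the identity functor, which corrects the
description of the homology in \cite[Corollary 4.3]{CT}. We also show that
$\Ass\to\Perm$ has the intrinsic HKR property although its dual is not PBW,
which answers the question above, and that $\Lie\to\Ass$ does not even
satisfy~(H1).

The proof views $\HH^\PP_n(-,M)$ as a functor on the free presentations of an
algebra, as is done for other homology theories in~\cite{IMS}. Finite order
makes this functor polynomial, and we argue by induction on its degree. The
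induction is an elementary counterpart of the Goodwillie tower, whose
connection with HKR theorems appears in the work of McCarthy and
Minasian~\cite{MM}. Our use of smoothness is modelled on the lifting arguments
of Cuntz and Quillen~\cite{CQ}, and the converse uses the tree expansion of a
formal inverse, as in~\cite{BCW}.

\medskip
\textbf{Structure.} Section~\ref{sec:com} treats unital commutative algebras,
where translations give a direct proof. Section~\ref{sec:main} contains the
general theorem and its converse, and Section~\ref{sec:ex} the examples. The
Appendix gathers the standard facts on cotangent homology that we use.

\medskip
\textbf{Notation and conventions.} Operads and algebras are taken in vector
spaces over a field $\kk$ of characteristic zero; see~\cite{Fr,LV}. We identify
a symmetric sequence $\XX$ with its Schur functor
$\XX(V)=\bigoplus_j\XX(j)\otimes_{S_j}V^{\otimes j}$. This identification is
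exact and fully faithful, and $\XX(j)$ is the multilinear part of
$\XX(\kk^j)$. The dimension of $\XX$ is $\sum_j\dim\XX(j)$. We write $S(V)$ for
the unital symmetric algebra.

An operad $\PP$ is \emph{connected} if $\PP(0)=0$ and $\PP(1)=\kk$. It is of
\emph{finite type} if it is connected and the trivial right module $\kk$ has a
resolution by free right modules $\EE_n\circ\PP$ with each $\EE_n$
finite-dimensional. For a finitely generated connected Koszul operad,
$\PP^\ash\circ\PP$ is such a resolution.

A $\QQ$-algebra $A$ is \emph{smooth} if $\HH^n_\QQ(A,-)=0$ for all $n\geq1$.
Equivalently, $\Omega^1_A$ is projective and $\HH_n^\QQ(A,UA)=0$ for $n\geq 1$.
The definition in~\cite{CT} mentions only $n=1$, but the vanishing for all $n$
is used in the proof of \cite[Proposition 3.7]{CT}, and (H1) requires it even
when $f$ is the identity. The two notions agree for associative algebras, Lie
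algebras and finitely generated commutative algebras.

\section{Unital commutative algebras}\label{sec:com}

Fix a morphism $\PP\to\uCom$ to the operad of unital commutative algebras. Let
$\ZZ_n$ be the Schur functor $V\mapsto\HH^\PP_n(S(V),\kk)$, where $V$ acts on
$\kk$ by zero. For a module $L$ over a commutative algebra $A$ we put
$\ZZ_n(L)=\bigoplus_j\ZZ_n(j)\otimes_{S_j}L^{\otimes_Aj}$.

\begin{theorem}\label{thm:com}
Suppose that each $\ZZ_n$ has bounded arity, and let $A$ be a smooth unital
commutative algebra. Then $\HH_n^\PP(A,A)$ has a natural finite filtration with
associated graded module $\ZZ_n(\Omega^1_A)$, and there are isomorphisms,
natural in $M$,
\[ \HH_n^\PP(A,M)\cong M\otimes_A\ZZ_n(\Omega^1_A),\qquad
   \HH^n_\PP(A,M)\cong\hom_A(\ZZ_n(\Omega^1_A),M). \]
If $\PP$ is of finite type, the hypothesis holds if and only if
$\HH_n^\PP(F,F)$ is a finitely generated $F$-module for all $n$ and all
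polynomial rings $F$ in finitely many variables.
\end{theorem}

We begin with polynomial rings, for which no hypothesis is needed. We write
$C_*$ for the standard complex~\eqref{eq:std}.

\begin{lemma}\label{lem:poly}
For $F=S(V)$ there is an isomorphism of complexes of $F$-modules
$C_*(F,F)\cong F\otimes C_*(F,\kk)$. The decreasing filtration of
$\HH_n^\PP(F,F)\cong F\otimes\ZZ_n(V)$ by the arity of $\ZZ_n$ is natural for
all maps of polynomial rings, and its associated graded module is naturally
$\ZZ_n(\Omega^1_F)$.
\end{lemma}

\begin{proof}
The complex $C_q(F,F)=F\otimes\PP^{\circ q}(F)$ is the standard complex, formed
over the ground ring $F$, of the algebra $F\otimes F$ with coefficients in
$F=(F\otimes F)/J$. Here $J$ is the kernel of the multiplication. Now
$F\otimes F$ is the symmetric $F$-algebra on the elements
$\bar v=1\otimes v-v\otimes1$, and these generate $J$. This gives the
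isomorphism.

The decreasing filtration by degree in the $\bar v$ is induced by the powers of
$J$, so it is natural. On the associated graded complex a map of polynomial
rings acts through its effect on $J/J^2=\Omega^1_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:com}]
Let $F_\bullet\to A$ be a free simplicial resolution and put
$L_\bullet=A\otimes_{F_\bullet}\Omega^1_{F_\bullet}$. By smoothness,
$L_\bullet\to\Omega^1_A$ is a simplicial homotopy equivalence. By the lemma,
$\HH_n^\PP(F_\bullet,A)$ has a finite filtration with associated graded
$\ZZ_n(L_\bullet)$, whose homotopy is $\ZZ_n(\Omega^1_A)$ in degree zero. Thus
the spectral sequence~\eqref{eq:ss} collapses and gives the filtration of
$\HH^\PP_n(A,A)$. Its quotients are projective, so it splits. Now $C_*(A,A)$ is
a non-negatively graded complex of projectives with projective homology. It is
therefore homotopy equivalent to its homology, and both formulas follow.

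Suppose that $\PP$ is of finite type, and filter
$C_q(S(V),\kk)=\PP^{\circ q}(S(V))$ by the arity of $\PP^{\circ q}$. The
associated graded complex is the bar construction $B(\kk,\PP,\kk)$ evaluated on
$S(V)$. Hence the Schur functor $\ZZ_n(V)$ is isomorphic to a subquotient of
$\EE_n(S(V))$. In particular each $\ZZ_n(j)$ is finite-dimensional. If $\EE_n$
lies in arities at most $r$, Pieri's rule shows that the irreducible
constituents of $\ZZ_n$ have at most $r$ rows, so none of them vanishes on
$\kk^r$. Thus $\ZZ_n$ has bounded arity if and only if $\ZZ_n(V)$ is
finite-dimensional whenever $V$ is. We conclude by Lemma~\ref{lem:poly}.
\end{proof}

\section{The HKR criterion for arbitrary operads}\label{sec:main}

Throughout this section $f\colon\PP\to\QQ$ is a morphism of operads, and
``algebra'' means $\QQ$-algebra. The letters $M$ and $N$ denote a right and a
left module over the relevant enveloping algebra.

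\subsection{Forms and poly-vector fields}

Every algebra $A$ has a canonical free simplicial resolution
$\QQ^{\circ(\bullet+1)}(A)$, which begins with
$d_0,d_1\colon\QQ(\QQ(A))\to\QQ(A)$.

\begin{definition}
The \emph{forms} and the \emph{poly-vector fields} on $A$ associated to $f$ are
\begin{align*}
\Omega_n^f(A,M)&=\coker\bigl(d_0-d_1\colon\HH_n^\PP(\QQ(\QQ(A)),M)\to\HH_n^\PP(\QQ(A),M)\bigr),\\
\Poly^n_f(A,N)&=\ker\bigl(d_0^*-d_1^*\colon\HH^n_\PP(\QQ(A),N)\to\HH^n_\PP(\QQ(\QQ(A)),N)\bigr).
\end{align*}
The \emph{HKR maps} $\Omega^f_n(A,M)\to\HH_n^\PP(A,M)$ and
$\HH^n_\PP(A,N)\to\Poly^n_f(A,N)$ are induced by $\QQ(A)\to A$.
\end{definition}

The first HKR map is the edge map of the spectral sequence~\eqref{eq:ss}. For
$\Ass\to\Com$, the space $\HH_n^\PP(\QQ(A),M)=M\otimes\Lambda^{n+1}A$ is spanned
by symbols $m\,da_0\cdots da_n$, and the cokernel imposes the Leibniz rule. We
thus obtain the usual $(n+1)$-forms with values in $M$.

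\subsection{Morphisms of finite order}

Sending $V$ to zero defines a map of associative algebras
$U(\QQ(V))\to\QQ(1)$. We may therefore form the Schur functors
\[ \YY_n(V)=\HH_n^\PP(\QQ(V),\QQ(1)), \]
which record the homology of affine space at the origin. For $\QQ=\uCom$ they
are the functors $\ZZ_n$ of Section~\ref{sec:com}.

\begin{definition}
The map $f$ has \emph{finite order} if each $\YY_n$ has bounded arity.
\end{definition}

\begin{lemma}\label{lem:tor}
Suppose that $f$ is a map of weight graded operads with no constants and with
weight zero part $\kk$. Then $f$ has finite order if and only if each
$\Tor_n^\PP(\kk,\QQ)$ has bounded arity. If the operads are connected, then
$\YY_n=\Tor_n^\PP(\kk,\QQ)$.
\end{lemma}

\begin{proof}
The complex $C_*(\QQ(V),\kk)$ is the bar construction $B(\kk,\PP,\QQ)$ evaluated
on $V$, which proves the last claim. In general it is obtained by applying
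$\kk\otimes_{\QQ(1)}-$ to the complex of free weight graded modules
$C_*(\QQ(V),\QQ(1))$. By the graded Nakayama lemma, in any given arity one of
these two complexes is exact in degrees $\leq n$ if and only if the other is.
\end{proof}

We can now state the main theorem. Condition (b), which involves no smoothness
assumption, is the link between the other two.

\begin{theorem}\label{thm:main}
Consider the following conditions on a morphism of operads $f\colon\PP\to\QQ$.
\begin{itemize}
\item[\textup{(a)}] The map $f$ has finite order.
\item[\textup{(b)}] Let $A\to A'\to B$ be maps of algebras with $A\to B$ onto.
If $\HH_*^\QQ(A,UB)\to\HH_*^\QQ(A',UB)$ is an isomorphism, then so is
$\HH_*^\PP(A,M)\to\HH_*^\PP(A',M)$ for every right $UB$-module $M$.
\item[\textup{(c)}] The map $f$ has the intrinsic HKR property.
\end{itemize}
Then \textup{(a)} implies \textup{(b)}, and \textup{(b)} implies \textup{(c)}.
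If $\PP$ and $\QQ$ are of finite type, all three conditions are equivalent to
$\Tor_n^\PP(\kk,\QQ)$ being finite-dimensional for every $n$.
\end{theorem}

\begin{cor}[Koszul dual criterion]\label{cor:koszul}
Let $f$ be a map of finitely generated Koszul operads without constants,
induced by a map of quadratic data. If $\QQ^!\to\PP^!$ is PBW, then $f$ has
finite order. If the operads are connected, then $f$ has the intrinsic HKR
property if and only if, for each $n$,
\[ \Tor_i^{\QQ^!}(\PP^!,\kk)_{(n+i)}=0\quad\text{for } i\gg0. \]
\end{cor}

\begin{proof}
We use the duality of \cite[Lemma 3.17]{CT}. The part of the Koszul complex
$\PP^\ash\circ\QQ$ of weight $n$ in $\PP^\ash$ and weight $i$ in $\QQ$ is
finite-dimensional. Up to suspensions, it is dual to the part of
$\PP^!\circ(\QQ^!)^\ash$ of homological degree $i$ and weight $n+i$. So
$\Tor_n^\PP(\kk,\QQ)_{(n+i)}$ is dual to $\Tor_i^{\QQ^!}(\PP^!,\kk)_{(n+i)}$. The
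PBW property says that $\PP^!$ is a free right $\QQ^!$-module~\cite{DT}, in which
case these groups vanish for $i>0$. Now apply Lemma~\ref{lem:tor} and
Theorem~\ref{thm:main}.
\end{proof}

The proof of Theorem~\ref{thm:main} occupies the next three subsections.

\subsection{Polynomial functors on presentations}

Fix an algebra $B$. A \emph{presentation} of $B$ is a surjection $F\to B$ from a
free algebra, and a morphism of presentations is a map of algebras over $B$.
There is a morphism from any presentation to any other. We write $I$ and $I'$
for the kernels of presentations $F$ and $F'$.

For a vector space $W$, let $F\ad W=F\sqcup\QQ(W)$ be the presentation in which
$W$ maps to zero. For $t\in\kk$, let $s_t$ be the endomorphism of $F\ad W$ that
fixes $F$ and multiplies $W$ by $t$.

\begin{definition}
A functor $T$ from presentations of $B$ to vector spaces has \emph{degree at
most $m$} if, for every $F$, the functor $W\mapsto T(F\ad W)$ is a Schur functor
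concentrated in arities $\leq m$. In this case we write
\[ T(F\ad W)=\bigoplus_{j\leq m}T_j(F)\otimes_{S_j}W^{\otimes j}. \]
\end{definition}

Kernels and cokernels of maps between such functors are computed arity by
arity, so they again have degree at most $m$. A functor of degree at most $-1$
is zero.

\begin{lemma}\label{lem:degree}
Suppose that $\YY_0,\dots,\YY_n$ vanish in arities greater than $m$. Then
$F\mapsto\HH_n^\PP(F,M)$ has degree at most $m$, and $s_t$ acts on
$\HH^n_\PP(F\ad W,N)$ as a polynomial in $t$ of degree at most $m$.
\end{lemma}

\begin{proof}
A non-negatively graded complex of projective modules that is exact in degrees
$\leq n$ has a contracting homotopy in those degrees. It therefore remains
exact there after applying any additive functor. We use this twice.

Let $F=\QQ(V)$. Since $W$ maps to zero in $B$, the complex $C_*(F\ad W,UB)$ is
the direct sum of its parts $C^{[i]}$ of degree $i$ in $W$. These are complexes
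of free $UB$-modules, so it suffices to show that $C^{[i]}$ is exact in degrees
$\leq n$ when $i>m$.

Filter $C^{[i]}$ increasingly by the total degree $j\geq i$ in $V\oplus W$. All
faces other than $d_0$ preserve $j$. A term of~\eqref{eq:face} preserves $j$ if
the arguments moved into the coefficient have degree zero, and lowers $j$
otherwise. In the first case the coefficient is multiplied by an element of
$\QQ(1)$. So the $j$th graded piece is obtained by applying
$UB\otimes_{\QQ(1)}-$ to the summand of $C_*(\QQ(V\oplus W),\QQ(1))$ of bidegree
$(j-i,i)$. That summand is a complex of free $\QQ(1)$-modules, and it is exact
in degrees $\leq n$ because $j>m$. The filtration is exhaustive and bounded
below, and the claim follows.
\end{proof}

Next we show that a functor of finite degree sees only a finite infinitesimal
neighbourhood of $B$.

\begin{lemma}\label{lem:jets}
Let $T$ be a covariant or contravariant functor on presentations such that, on
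every $F\ad W$, the map $T(s_t)$ is a polynomial in $t$ of degree at most $m$.
If two morphisms $\phi,\psi\colon F\to F'$ are congruent modulo $(I')^{m+1}$,
then $T(\phi)=T(\psi)$.
\end{lemma}

\begin{proof}
Let $F=\QQ(V)$. For $v$ in a basis of $V$, write $\psi(v)-\phi(v)$ as a sum of
terms $\mu(c_1,\dots,c_{m+1},b_1,\dots,b_r)$ with $c_i\in I'$ and $b_i\in F'$.
Let $W$ be a copy of the vector space $I'$, and let $\eta(v)\in F'\ad W$ be the
same sum with each $c_i$ replaced by its copy in $W$. Define
$\phi_t\colon F\to F'\ad W$ by $v\mapsto\phi(v)+t\eta(v)$.

If $V'$ is a copy of $V$, then $\phi_t$ is the composite
\[ F\longrightarrow F\ad{V'}\xrightarrow{\ s_t\ }F\ad{V'}\longrightarrow F'\ad W, \]
where the first map is $v\mapsto v+v'$ and the last is $v\mapsto\phi(v)$,
$v'\mapsto\eta(v)$. Hence $T(\phi_t)=\sum_ia_it^i$ is a polynomial in $t$. On
the other hand $\phi_{t^{m+1}}=s_t\phi_1$, so $\sum_ia_it^{(m+1)i}$ has degree
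at most $m$. Thus $a_i=0$ for $i>0$, and $T(\phi_0)=T(\phi_1)$. Composing with
the morphism $F'\ad W\to F'$ that identifies $W$ with $I'$ turns $\phi_0$ into
$\phi$ and $\phi_1$ into $\psi$.
\end{proof}

The main step is to express the top degree part of such a functor through the
conormal module $I/I^2$.

\begin{lemma}\label{lem:layer}
Let $T$ have degree at most $m$, where $m\geq0$. There are a functor $\Phi$
from left $UB$-modules to vector spaces and a natural map
$\Phi(I/I^2)\to T(F)$ whose kernel and cokernel have degree at most $m-1$.
\end{lemma}

\begin{proof}
The space $T_m(F\ad W)$ is the part of $T(F\ad{W\oplus\kk^m})$ that is
multilinear in $\kk^m$. For degree reasons it does not involve $W$, so $T_m$
has degree at most zero. By Lemma~\ref{lem:jets}, all morphisms $F\to F'$ induce
the same map on $T_m$. Hence $T_m$ is a constant functor, whose value is an
$S_m$-module $D$. If $m=0$ we take $\Phi=D$. Assume from now on that $m\geq1$.

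The tautological morphism $F\ad I\to F$ gives a natural map
\[ D\otimes_{S_m}I^{\otimes m}\subseteq T(F\ad I)\longrightarrow T(F),\qquad
 x\otimes c_1\otimes\dots\otimes c_m\longmapsto x\{c_1,\dots,c_m\}. \]
For the presentation $F\ad W$, its restriction to
$D\otimes_{S_m}W^{\otimes m}$ is the inclusion of the summand of arity $m$.

We claim that $x\{c_1,\dots,c_m\}=0$ if $c_1\in I^2$. We may assume that
$c_1=\mu(c,c',b_1,\dots,b_r)$ with $c,c'\in I$. By naturality, our element is
then an image of
\[ x\{\mu(w_0,w_1,b_1,\dots,b_r),w_2,\dots,w_m\}\in T(F\ad{w_0,\dots,w_m}). \]
This is multilinear in $m+1$ variables, hence zero.

For $u\in UF$, the element $x\{uw_1,w_2,\dots,w_m\}$ of
$T(F\ad{w_1,\dots,w_m})$ is multilinear. It therefore equals
$(xu)\{w_1,\dots,w_m\}$ for a unique $xu\in D$, and naturality gives
\[ x\{uc_1,c_2,\dots,c_m\}=(xu)\{c_1,\dots,c_m\}. \]
If $u$ maps to zero in $UB$, then $uw_1$ lies in the square of the kernel of
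$F\ad{w_1,\dots,w_m}\to B$, so $xu=0$ by the claim. Moreover $xu=x\phi(u)$ for
any morphism $\phi\colon F\to F'$. Thus $xu$ depends only on the image of $u$ in
$UB$, and not on $F$.

For a left $UB$-module $L$, let $\Phi(L)$ be the quotient of
$D\otimes_{S_m}L^{\otimes m}$ by the relations
\[ x\otimes ul_1\otimes l_2\otimes\dots\otimes l_m
   =xu\otimes l_1\otimes l_2\otimes\dots\otimes l_m. \]
We have constructed a natural map $\Phi(I/I^2)\to T(F)$. By~\eqref{eq:conormal},
the value of its source on $F\ad W$ is $\Phi(I/I^2\oplus UB\otimes W)$. This is
a Schur functor of $W$ in arities $\leq m$, and its part of arity $m$ is
$\Phi(UB\otimes W)$. In the sequence
\[ D\otimes_{S_m}W^{\otimes m}\longrightarrow\Phi(UB\otimes W)
   \longrightarrow T_m(F)\otimes_{S_m}W^{\otimes m} \]
the first map is onto, by the relations and symmetry, and the composite is the
identity. So our map is an isomorphism in arity $m$, as required.
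\end{proof}

\begin{prop}\label{prop:inv}
Let $F_\bullet\to F'_\bullet$ be a map of simplicial presentations of $B$ such
that each $F'_p$ is obtained from $F_p$ by freely adjoining generators. Suppose
that
\[ UB\otimes_{UF_\bullet}\Omega^1_{F_\bullet}\longrightarrow
   UB\otimes_{UF'_\bullet}\Omega^1_{F'_\bullet} \]
is a weak equivalence. Then $T(F_\bullet)\to T(F'_\bullet)$ is a weak equivalence
for every functor $T$ of finite degree.
\end{prop}

\begin{proof}
Since $F_p\to B$ is onto, we can subtract elements of $F_p$ from the new
generators and assume that $F'_p=F_p\ad{W_p}$. The displayed map is injective,
and its cokernel $L_\bullet$ is acyclic with $L_p=UB\otimes W_p$.
By~\eqref{eq:conormal}, the universal derivation induces an exact sequence of
simplicial $UB$-modules
\[ 0\longrightarrow I_\bullet/I_\bullet^2\longrightarrow
   I'_\bullet/(I'_\bullet)^2\longrightarrow L_\bullet\longrightarrow0. \]
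The normalised complex of $L_\bullet$ is an acyclic non-negatively graded
complex of projectives. So it is contractible, and the sequence splits. Hence
the first map is a simplicial homotopy equivalence, and the conclusion holds
for every functor of the form $\Phi(I/I^2)$.

If the conclusion holds for two terms of a short exact sequence of functors,
it holds for the third. Lemma~\ref{lem:layer} and induction on the degree
complete the proof.
\end{proof}

\subsection{Sufficiency of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}: \textup{(a)} implies \textup{(b)}]
Choose a free simplicial resolution $F_\bullet\to A$, and factor
$F_\bullet\to A'$ as a free extension $F_\bullet\to F'_\bullet$ followed by an
acyclic fibration. Since $A\to B$ is onto, all $F_p$ and $F'_p$ are
presentations of $B$. The assumption on $\HH^\QQ_*$ is exactly the hypothesis of
Proposition~\ref{prop:inv}. By Lemma~\ref{lem:degree}, that proposition applies
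to $T=\HH_q^\PP(-,M)$ for every $q$. So $A\to A'$ induces an isomorphism on the
$E^2$ page of~\eqref{eq:ss}, and hence on the abutment.
\end{proof}

Now let $A$ be smooth and let $F\to A$ be a presentation with kernel $I$. The
square-zero extension $F/I^2\to A$ has a section. Lifting the composite
$F\to A\to F/I^2$ to $F$, we obtain an endomorphism $e$ of the presentation with
\begin{equation}\label{eq:newton}
e(I)\subseteq I^2 .
\end{equation}
Let $F_\infty$ be the colimit of $F\xrightarrow{e}F\xrightarrow{e}\cdots$. It
maps onto $A$.

\begin{lemma}\label{lem:tel}
The map $\HH^\QQ_*(F_\infty,UA)\to\HH_*^\QQ(A,UA)$ is an isomorphism.
\end{lemma}

\begin{proof}
Homology commutes with filtered colimits, so both sides vanish in positive
degrees. In degree zero, the source is the colimit of
$L=UA\otimes_{UF}\Omega^1_F$ along $e_*$. In the exact sequence
$I/I^2\to L\to\Omega^1_A\to0$, the map $e$ acts by zero on the first term and by
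the identity on the third. So the colimit is $\Omega^1_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: \textup{(b)} implies \textup{(c)}]
Let $A$ be smooth and take $F=\QQ(A)$. The map
$(d_0,d_1)\colon\QQ(F)\to F\times_AF$ is onto, so there is a map of algebras
$h\colon F\to\QQ(F)$ with $d_0h=\mathrm{id}$ and $d_1h=e$. Hence the surjection
$\HH_n^\PP(F,M)\to\Omega_n^f(A,M)$ is unchanged by precomposition with $e_*$. We
obtain maps
\[ \HH_n^\PP(F_\infty,M)=\varinjlim\nolimits_{e_*}\HH_n^\PP(F,M)
 \longrightarrow\Omega^f_n(A,M)\xrightarrow{\ \HKR\ }\HH_n^\PP(A,M), \]
the first of which is onto. The composite is an isomorphism by
Lemma~\ref{lem:tel} and by (b) applied to $F_\infty\to A\to A$. This proves (H1).

For a smooth algebra $A$ over $B$, the homology $\HH_*^\QQ(A,UB)$ is
$UB\otimes_{UA}\Omega^1_A$, placed in degree zero. So (H2) follows from (b)
and (H1).
\end{proof}

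\subsection{Necessity of the criterion}

In this subsection $\PP$ and $\QQ$ are of finite type. Then
$\YY_n=\Tor_n^\PP(\kk,\QQ)$ is a right $\QQ$-module. An endomorphism $\phi$ of
$\QQ(V)$ acts on $\HH_n^\PP(\QQ(V),\kk)=\YY_n(V)$ by substitution, that is, by the
composite $\YY_n(V)\to\YY_n(\QQ(V))\to\YY_n(V)$. The operad $\QQ$ is finitely
generated, since its augmentation ideal is a finitely generated right module.

\begin{lemma}\label{lem:torsion}
If $f$ has the intrinsic HKR property, then every element of $\YY_n$ generates
a finite-dimensional right $\QQ$-module.
\end{lemma}

\begin{proof}
Let $G$ be a finite set of generators of $\QQ$, of arities $r_\mu\geq2$, and let
$y\in\YY_n(j)$. Let $V$ have a basis $v_w$ indexed by the words
\[ w=i\,(\mu_1,a_1)\cdots(\mu_l,a_l),\qquad
   1\leq i\leq j,\quad l\geq0,\quad\mu_s\in G,\quad1\leq a_s\leq r_{\mu_s}. \]
Define an endomorphism of the smooth algebra $\QQ(V)$ by
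\[ \phi(v_w)=v_w-\sum_{\mu\in G}\mu(v_{w(\mu,1)},\dots,v_{w(\mu,r_\mu)}). \]
It induces the identity of $\kk\otimes_{U\QQ(V)}\Omega^1_{\QQ(V)}=V$. By (H1) and
(H2), with $B=0$ and $M=\kk$, the map $\phi_*$ is bijective. So
$y(v_1,\dots,v_j)=\phi_*z$ for some $z\in\YY_n(V)$.

In the completion of $\QQ(V)$ with respect to degree, the equations
\[ \psi(v_w)=v_w+\sum_{\mu\in G}\mu(\psi(v_{w(\mu,1)}),\dots,\psi(v_{w(\mu,r_\mu)})) \]
define a substitution $\psi$ with $\psi\phi=\mathrm{id}$. Explicitly, $\psi(v_w)$
is the sum of all planar trees with vertices labelled by $G$, the trivial tree
included. Each leaf carries the variable indexed by $w$ followed by the path
from the root to that leaf. In the completion of $\YY_n(V)$ we get
\[ z=\psi_*y(v_1,\dots,v_j)=\sum_{\tau_1,\dots,\tau_j}
     \bigl(y\circ(\tau_1,\dots,\tau_j)\bigr)(\text{leaf variables}). \]
Each term is multilinear in its set of variables, and this set determines the
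forest $(\tau_1,\dots,\tau_j)$. So there is no cancellation. Since $z$ is a
finite sum, only finitely many of the elements $y\circ(\tau_1,\dots,\tau_j)$ are
non-zero. Together with their permutations they span the submodule generated
by $y$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Assume (c). We show by induction that each $\YY_n$ is finite-dimensional; this
implies (a).

Say that a right $\QQ$-module is $FP_\infty$ if it has a resolution by finitely
generated projective modules. As over a ring, if two terms of a short exact
sequence are $FP_\infty$, then so is the third. Let $\EE'_*\circ\QQ\to\kk$ be a
resolution exhibiting the finite type of $\QQ$. A finite-dimensional module
$\XX$ concentrated in one arity has the resolution $(\XX\circ\EE'_*)\circ\QQ$,
and so is $FP_\infty$. Filtering by arity, we see that every finite-dimensional
module is $FP_\infty$.

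If $\EE_*\circ\PP\to\kk$ exhibits the finite type of $\PP$, then $\YY_*$ is the
homology of the complex of finitely generated free modules $K_*=\EE_*\circ\QQ$.
Write $Z_i$ and $B_i$ for its cycles and boundaries, so that $Z_0=K_0$. Suppose
that $\YY_i$ is finite-dimensional for $i<n$. The exact sequences
\[ 0\to B_i\to Z_i\to\YY_i\to0,\qquad 0\to Z_{i+1}\to K_{i+1}\to B_i\to0 \]
show successively that $Z_0,B_0,Z_1,\dots,Z_n$ are $FP_\infty$. Thus $\YY_n$ is
finitely generated, and it is finite-dimensional by Lemma~\ref{lem:torsion}.
\end{proof}

\subsection{Explicit formulas and cohomology}

The argument above computes the (co)homology of a smooth algebra from any one
of its presentations.

\begin{theorem}\label{thm:fixed}
Let $f$ have finite order, let $A$ be smooth, and let $e$ be an endomorphism of
a presentation $F\to A$ satisfying~\eqref{eq:newton}. Then $F\to A$ identifies
$\HH_n^\PP(A,M)$ and $\HH^n_\PP(A,N)$ with the subspaces of $\HH_n^\PP(F,M)$ and
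$\HH^n_\PP(F,N)$ fixed by $e$. These subspaces are direct summands, naturally in
the coefficients. Moreover, the map $\HH^n_\PP(A,N)\to\Poly^n_f(A,N)$ is an
isomorphism.
\end{theorem}

\begin{proof}
For $x\in F$ we have $e^{r+1}(x)-e^r(x)\in e^r(I)\subseteq I^{2^r}$. By
Lemmas~\ref{lem:degree} and~\ref{lem:jets}, the maps $e^{r+1}$ and $e^r$ agree on
$\HH_n^\PP(F,M)$ and on $\HH_\PP^n(F,N)$ for some $r$ depending only on $n$. So
$e^r$ acts as a projector onto the fixed subspace. In homology, this subspace
is therefore the colimit $\HH_n^\PP(F_\infty,M)$, which is $\HH_n^\PP(A,M)$ by
Lemma~\ref{lem:tel} and Theorem~\ref{thm:main}(b).

In particular, the mapping telescope of $e$ on $C_*(F,UA)$ maps
quasi-isomorphically to $C_*(A,UA)$. Both are non-negatively graded complexes
of free modules, so this is a homotopy equivalence. Apply $\hom_{UA}(-,N)$. The
towers $(\HH^n_\PP(F,N),e^*)$ satisfy the Mittag-Leffler condition, so the Milnor
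sequence identifies $\HH^n_\PP(A,N)$ with their limit, which is the fixed
subspace.

Finally take $F=\QQ(A)$. The subspace $\Poly^n_f(A,N)$ contains the image of
$\HH^n_\PP(A,N)$. It is fixed by $e$, because $\mathrm{id}=d_0h$ and $e=d_1h$ as
above. So the two subspaces coincide.
\end{proof}

\begin{cor}
Let $f$ have finite order, and suppose that $\HH_n^\PP(F,UF)$ is a projective
$UF$-module for all $n$ and all free $F$. Then for every smooth $A$ the module
$\Omega_n^f(A)=\Omega^f_n(A,UA)$ is projective, and
\[ \HH_n^\PP(A,M)\cong M\otimes_{UA}\Omega_n^f(A),\qquad
   \HH^n_\PP(A,N)\cong\hom_{UA}(\Omega_n^f(A),N). \]
\end{cor}

\begin{proof}
The complex $C_*(F,UF)$ is homotopy equivalent to its homology, so
$\HH_n^\PP(F,UA)$ is projective. Hence so is its summand
$\HH_n^\PP(A,UA)=\Omega_n^f(A)$, and $C_*(A,UA)$ is homotopy equivalent to its
homology as well.
\end{proof}

\subsection{Forms on a cofibrant resolution}

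We close this section by returning to the formulation in~\cite{CT}. Let
$(\PP\circ\XX,d_0)\to\QQ$ be a quasi-free resolution in left $\PP$-modules, and
let $(\QQ(V),d)\to A$ be a quasi-free resolution of an algebra, both
non-negatively graded. The complex of forms of \cite[Definition 3.19]{CT} has
underlying space $\XX(V)\otimes\QQ(V)$. Its differential and its HKR map are
obtained in \cite[Proposition 3.20]{CT} by perturbing $\PP(\XX(V))$ to a
resolution of $A$ and taking the cotangent complex. The next statement, proved
by the method of Wall~\cite{Wa}, shows that this construction computes
cotangent homology with no assumption of Koszulness, purity or smoothness.

\begin{prop}\label{prop:CT}
For any $f$ and $A$, the $\PP$-algebra $R=\PP(\XX(V))$ has a differential
$\delta$ such that $\delta-d_0$ lowers the homological degree coming from $V$
and the canonical map $\epsilon\colon(R,\delta)\to(\QQ(V),d)$ is a
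quasi-isomorphism. Thus $M\otimes\XX(V)$, with the induced differential,
computes $\HH_*^\PP(A,M)$.
\end{prop}

\begin{proof}
Filter $R$ by the homological degree coming from $V$. The map
$\epsilon\colon(R,d_0)\to(\QQ(V),0)$ is a surjective quasi-isomorphism, so its
kernel $K$ is $d_0$-acyclic. Suppose that $\delta$ has been defined on the
generators of total degree less than $n$, with $\delta^2=0$ and
$\epsilon\delta=d\epsilon$. Let $x$ be a generator of total degree $n$ and
$V$-degree $p$.

Choose $z\in R_{n-1}$ of filtration less than $p$ with $\epsilon z=d\epsilon x$.
Then $c=\delta(d_0x+z)$ is a $\delta$-cycle in $K_{n-2}$ of filtration less than
$p$. The top component of a $\delta$-cycle in $K$ is a $d_0$-boundary in $K$. By
descending induction on the filtration, $c=\delta z'$ for some $z'\in K_{n-1}$
of filtration less than $p$. Put $\delta x=d_0x+z-z'$. Then $\delta^2x=0$ and
$\epsilon\delta x=d\epsilon x$, which completes the construction. The same
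descending induction shows that $K$ is $\delta$-acyclic.
\end{proof}

When $f$ has finite order and $A$ is smooth, Theorem~\ref{thm:fixed} removes the
need to resolve $A$. If $V$ is just a space of generators of $A$, then
$\HH_*^\PP(A,M)$ is a direct summand of the homology of the complex
$M\otimes\XX(V)$ attached to the free algebra $\QQ(V)$.

\section{Examples and a counterexample}\label{sec:ex}

\subsection{Operads over the commutative operad}

\begin{cor}\label{cor:com}
If $\PP\to\Com$ has finite order, then so does the composite $\PP\to\uCom$, and
the formulas of Theorem~\ref{thm:com} hold. In particular they hold for the maps
$\PP\to\Com$ of Corollary~\ref{cor:koszul} whose dual is PBW.
\end{cor}

\begin{proof}
The cotangent homology of a $\Com$-algebra is that of its unitalisation. For
finite-dimensional $W$ the unitalisation of $S(W)$ is $\kk\times S(W)$, so
$S(W)$ is a smooth $\Com$-algebra. Let $F=\Com(\kk x)$, which is a presentation
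of $B=\kk$ through $x\mapsto1$. By Theorem~\ref{thm:fixed}, the surjection
$F\ad W\to S(W)$ induces a surjection $\HH_n^\PP(F\ad W,\kk)\to\ZZ_n(W)$, natural
in $W$. Its source has bounded arity by Lemma~\ref{lem:degree}.
\end{proof}

For $\PP=\Ass$ we have $\ZZ_n=\Lambda^{n+1}$, and we recover the classical
theorem.

\medskip
\textit{Permutative algebras.} These are the associative algebras satisfying
$xyz=xzy$. The free one is $\Perm(V)=V\otimes S(V)$, with product
$(v\otimes s)(v'\otimes s')=v\otimes sv's'$.

\begin{theorem}\label{thm:perm}
For every unital commutative algebra $A$ and every $A$-module $M$, we have
$\HH_*^{\Perm}(A,M)\cong\HH_*^{\uCom}(A,M)$. If $A$ is smooth, this is
$M\otimes_A\Omega^1_A$, concentrated in degree zero.
\end{theorem}

\begin{proof}
Let $R=(\Perm(V),d)\to A$ be a non-negatively graded quasi-free resolution. Let
$S=(S(V),d)$ be the unitalisation of its largest commutative quotient. The
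complex $M\otimes V$ computing $\HH_*^\Perm(A,M)$ is $M\otimes_S\Omega^1_S$.

The complex $R$ is a right dg $S$-module, and the canonical map
$\pi\colon R\to S$ is $S$-linear. Let $u\in R_0$ lift the unit of $A$.
Multiplication by $\pi(u)$ on $S$ factors through $R$, as
$s\mapsto us\mapsto\pi(u)s$. So it annihilates $H_i(S)$ for $i>0$. Moreover
$H_0(S)=\kk\times A$, and $\pi(u)$ represents $(0,1)$. Hence
$S[\pi(u)^{-1}]\to A$ is a quasi-isomorphism.

It follows that $S'=S[t,\theta]$, with $d\theta=t\pi(u)-1$, is a quasi-free
resolution of $A$. The quotient of $M\otimes_{S'}\Omega^1_{S'}$ by
$M\otimes_S\Omega^1_S$ is the cone of the identity of $M$, so the two complexes
have the same homology.
\end{proof}

In particular $\HH_1^\Perm(A,A)=0$ for $A=\kk[x,y]$, although $\Omega^2_A\neq0$.
So the tree-wise forms of \cite[Corollary 4.3]{CT} should be understood as
chains with a non-zero differential, and not as homology.
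Theorem~\ref{thm:perm} is closely related to the result of Dotsenko and
Khoroshkin~\cite{DK} that the twisting of the dual operad $\PreLie$ has
homology $\Lie$.

\subsection{HKR without PBW}

The next map is one of the arrows of Loday's butterfly left undecided in
\cite[\S4.3]{CT}. Its dual $\PreLie\to\Ass$ is not PBW, since
$\dim\PreLie(3)>\dim\Ass(3)$. Recall that for an associative algebra $\bar R$
with unitalisation $R$ we have $\HH_n^\Ass(\bar R,\kk)=\Tor^R_{n+1}(\kk,\kk)$.

\begin{theorem}
The map of Koszul operads $\Ass\to\Perm$ has the intrinsic HKR property. Here
$\YY_n$ lies in arities at most $2n+1$, and $\YY_1(V)=V\otimes\Lambda^2V$ lies off
the diagonal.
\end{theorem}

\begin{proof}
Let $R=\kk\oplus\Perm(V)$ and $S=S(V)$, and let $K$ be the kernel of $R\to S$.
The right action of $R$ on its augmentation ideal $V\otimes S$ factors through
$S$. Hence $\YY_n(V)=V\otimes t_n$, where $t_n=\Tor_n^R(S,\kk)$. We have
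$t_0=\kk$ and $t_n=\Tor^R_{n-1}(K,\kk)$ for $n\geq1$.

The Koszul complex resolves $K=\ker(V\otimes S\to S)$ by the modules
$\Lambda^{i+2}V\otimes S$, for $i\geq0$. So $t_1=\Lambda^2V$, and for $n\geq1$
the Schur functor $t_n$ is isomorphic to a subquotient of
$\bigoplus_{0\leq i<n}\Lambda^{i+2}V\otimes t_{n-1-i}$. By induction, $t_n$ lies
in arities at most $2n$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\textit{Non-quadratic targets.} Let $\Ass_d$ be the quotient of $\Ass$ by the
$(d+1)$st term of the commutator filtration, that is, by the products of Lie
monomials with more than $d$ brackets in total. Its algebras are the
NC-nilpotent algebras of Kapranov~\cite{Ka}. For $d\geq2$ it is a proper
quotient of $\Ass$ that agrees with $\Ass$ up to arity three, so it is not
quadratic.

\begin{prop}
For every $d$, the map $\Ass\to\Ass_d$ has the intrinsic HKR property.
\end{prop}

\begin{proof}
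By the classical PBW theorem, the commutator filtration of
$R=\kk\oplus\Ass_d(V)$ has associated graded algebra $S(V)\otimes G(V)$. Here
$G(V)$ is the quotient of $S(\Lie_{\geq2}(V))$ by the terms with more than $d$
brackets, so it lies in arities at most $2d$. Thus $\Tor_n^R(\kk,\kk)$ is
isomorphic to a subquotient of
$\bigoplus_{i\leq n}\Lambda^iV\otimes G(V)^{\otimes(n-i)}$, which has bounded
arity.
\end{proof}

\subsection{A morphism with no HKR theorem}

The proof of necessity used (H2). The last example shows that (H1) alone also
requires a hypothesis, even for binary Koszul operads.

\begin{prop}
The map $\Lie\to\Ass$ does not satisfy \textup{(H1)}.
\end{prop}

\begin{proof}
The matrix algebra $A=M_2(\kk)$ is smooth, since its unitalisation is separable.
With trivial coefficients, $\HH_2^\Lie(A,\kk)$ is the Chevalley--Eilenberg group
$H_3(A)$. The image of $\HKR$ is the image of $H_3(F)$, where $F=\Ass(A)$.

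There is a natural map $H_3\to HC_2$ to cyclic homology, given by
$a\wedge b\wedge c\mapsto(a,b,c)-(a,c,b)$; see \cite[\S10.2]{Lo}. The group
$HC_2(F)$ is the reduced cyclic homology of a tensor algebra, and it vanishes
\cite[\S3.1]{Lo}. So the image of $\HKR$ maps to zero in $HC_2(A)$. However, if
$h,x,y$ is the standard basis of $\mathfrak{sl}_2$, then $h\wedge x\wedge y$ is a
cycle. On its image, the cyclic cocycle $\tr(abc)$ takes the value
$\tr(h[x,y])=2$. Thus $\HKR$ is not onto.
\end{proof}

\appendix
\section{Recollections on cotangent homology}

The following material is standard; see \cite{Fr,LV,Mi}.

\subsection{Enveloping algebras and conormal modules}

The enveloping algebra $UA$ of a $\QQ$-algebra $A$ is the part of
$A\sqcup\QQ(\kk w)$ that is linear in $w$. It is spanned by the operators
$\mu(a_1,\dots,a_r,-)$, and its left modules are the operadic $A$-modules. The
module $\Omega^1_A$ represents derivations, and
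$\Omega^1_{\QQ(V)}=U\QQ(V)\otimes V$.

Let $F\to B$ be a surjection with kernel $I$. We write $I^r$ for the ideal
spanned by the operations with at least $r$ arguments in $I$. The map
$UF\to UB$ is onto, and its kernel is spanned by the operators with an argument
in $I$. The universal derivation gives a natural exact sequence of $UB$-modules
\[ I/I^2\longrightarrow UB\otimes_{UF}\Omega^1_F\longrightarrow\Omega^1_B\longrightarrow0. \]
Let $J$ be the kernel of the map $F\sqcup\QQ(W)\to B$ that sends $W$ to zero, and
grade it by degree in $W$. Then $J^2$ is $I^2$ in degree zero and
$\ker(UF\to UB)\otimes W$ in degree one, and it contains everything of higher
degree. Hence
\begin{equation}\label{eq:conormal}
J/J^2=I/I^2\oplus(UB\otimes W).
\end{equation}

\subsection{The standard complex}

Let $\PP\to\QQ$ be a map of operads, $A\to B$ a map of $\QQ$-algebras and $M$ a
right $UB$-module. The canonical simplicial resolution of $A$ by free
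$\PP$-algebras gives the complex
\begin{equation}\label{eq:std}
C_q(A,M)=M\otimes\PP^{\circ q}(A),\qquad q\geq0,
\end{equation}
whose differential is the alternating sum of the faces. The first face is
\begin{equation}\label{eq:face}
d_0\bigl(m\otimes\mu(z_1,\dots,z_r)\bigr)=\sum_{i=1}^r
 m\cdot\mu(\bar z_1,\dots,\bar z_{i-1},-,\bar z_{i+1},\dots,\bar z_r)\otimes z_i,
\end{equation}
where $\bar z$ is the value in $B$ of $z\in\PP^{\circ(q-1)}(A)$. The other faces
use the composition of $\PP$ and its action on $A$.

The homology of this complex is $\HH_*^\PP(A,M)$, and it commutes with filtered
colimits of algebras over $B$. The complex $C_*(A,UB)$ consists of free left
$UB$-modules, and $C_*(A,M)=M\otimes_{UB}C_*(A,UB)$. For a left $UB$-module $N$,
the cohomology of $\hom_{UB}(C_*(A,UB),N)$ is $\HH^*_\PP(A,N)$. The same groups
are obtained from the K\"ahler differentials of any free simplicial, or
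non-negatively graded quasi-free, resolution of the $\PP$-algebra $A$. The group
$\HH^1_\QQ(A,N)$ classifies square-zero extensions.

Let $F_\bullet\to A$ be a simplicial resolution by free $\QQ$-algebras. It is a
simplicial homotopy equivalence of vector spaces, so $C_q(F_\bullet,M)$ resolves
$C_q(A,M)$ for each $q$. The resulting double complex gives a natural first
quadrant spectral sequence
\begin{equation}\label{eq:ss}
E^2_{p,q}=\pi_p\,\HH_q^\PP(F_\bullet,M)\Longrightarrow\HH^\PP_{p+q}(A,M),
\end{equation}
which for $\Ass\to\Com$ is due to Quillen~\cite{Qu}. Here and in the text we use
two standard facts. A chain homotopy equivalence of normalised complexes
corresponds to a simplicial homotopy equivalence, and the latter is preserved
by any functor applied levelwise.

\end{document}
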